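\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\T}{\mathcal T}
\newcommand{\Pow}{\mathcal P}
\newcommand{\CC}{\mathbb C}
\newcommand{\MM}{\mathbb M}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\I}{\operatorname{I}}
\newcommand{\htt}{\operatorname{ht}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rest}{\mathord{\upharpoonright}}
\newcommand{\seq}[1]{\langle #1\rangle}

\title{How tall can a space with a small bottom be?}
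\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that if $2^{<\kappa}=\kappa$ or $\kappa^\omega>\kappa$, then every
non-zero ordinal below the epsilon number $\varepsilon_{\kappa^+\cdot2}$ is
the height of a locally compact scattered space with $\kappa$ isolated points.
For $\kappa=\omega_1$ the conclusion holds in ZFC. This strengthens a theorem
of Juh\'asz, Shelah, Soukup and Szentmikl\'ossy. We also answer the three
problems of their paper, all negatively. Under GCH the heights of such spaces
with $\omega_1$ isolated points are bounded below $\omega_3$. The
non-existence of such a space of height $\omega_3$ with $\omega_2$ isolated
points is equiconsistent with an inaccessible cardinal, and so is the
non-existence of one of height $\omega_2$ and width $\omega_1$.
\end{abstract}

\maketitle

\section{Introduction}

Removing the isolated points of a Hausdorff space $X$, then those of the
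remainder, and so on, produces the Cantor--Bendixson derivatives $X^{(\alpha)}$
and the levels $\I_\alpha(X)=X^{(\alpha)}\setminus X^{(\alpha+1)}$. The space
is \emph{scattered} if this process exhausts it. The number of steps needed is
its \emph{height} $\htt(X)$, and the supremum of the sizes of the levels is its
\emph{width}. We put $\I_{<\alpha}(X)=X\setminus X^{(\alpha)}$, and LCS stands
for locally compact, Hausdorff and scattered.

For an infinite cardinal $\kappa$, let $h(\kappa)$ be the least ordinal that is
not the height of an LCS space with at most $\kappa$ isolated points. Passing
to the open subspaces $\I_{<\alpha}(X)$ and adding discrete summands, we see
that an LCS space of height $\alpha>0$ with exactly $\kappa$ isolated points
exists iff $\alpha<h(\kappa)$. If $X$ has height $\alpha>0$, the one-point
compactification of $X\times\omega$ has height $\alpha+1$. So $h(\kappa)$ is a
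limit ordinal, and topological sums show that $\cf h(\kappa)>\kappa$. An LCS
space with $\kappa$ isolated points has at most $2^\kappa$ points. Hence
\[
\kappa^+\le h(\kappa)\le(2^\kappa)^+ .
\]

Juh\'asz, Shelah, Soukup and Szentmikl\'ossy \cite{JSSS} proved that
$\kappa^{<\kappa}=\kappa$ implies $h(\kappa)>\kappa^+$, and that
$h(\omega)=(2^\omega)^+$. They concluded that $h(\omega_1)>\omega_2$ in ZFC,
and posed the following three problems.

\begin{problem}\label{p1}
Does ZFC prove that some LCS space has width $\omega_1$ and height $\omega_2$?
\end{problem}
\begin{problem}\label{p2}
Does ZFC prove that $h(\omega_1)\ge\omega_3$?
\end{problem}
\begin{problem}\label{p3}
Does ZFC prove that $h(\omega_2)>\omega_3$?
\end{problem}

The first problem is older than \cite{JSSS}. For countable width, Juh\'asz and
Weiss \cite{JW} obtained all heights below $\omega_2$ in ZFC. For uncountable
width the known constructions need more. Koepke and Mart\'{\i}nez \cite{KM}
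obtained width $\kappa$ and height $\kappa^+$ from a simplified
$(\kappa,1)$-morass. Assuming $\kappa^{<\kappa}=\kappa$, Mart\'{\i}nez
\cite{Ma} forced spaces of width $\kappa$ and of all heights below
$\kappa^{++}$. Mart\'{\i}nez and Soukup \cite{MS1} showed that any one of these
heights can be obtained together with GCH. They also proved \cite{MS2} that for
locally Lindel\"of scattered P-spaces, width $\omega_1$ and all heights below
$\omega_3$ are available in ZFC. On the negative side, Just \cite{Ju} showed
that the Cohen model has no LCS space of countable width and height $\omega_2$;
this was extended in \cite{JSSS2} and \cite{Ku}. Baumgartner and Shelah
\cite{BS} showed that in Mitchell's model no LCS space has $\omega_1$ levels of
size $\omega_1$ followed by a level of size $\omega_2$. To our knowledge, all
three problems have remained open.

In section \ref{sc:tall} we weaken the hypothesis of the theorem of \cite{JSSS}
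and strengthen its conclusion. Let $\varepsilon_\beta$ be the $\beta$th
solution of the ordinal equation $\omega^\alpha=\alpha$, so that
$\varepsilon_{\kappa^+}=\kappa^+$. Theorem \ref{tm:main} says that
\[
\text{if }2^{<\kappa}=\kappa\text{ or }\kappa^\omega>\kappa,\text{ then }
h(\kappa)\ge\varepsilon_{\kappa^+\cdot2}.
\]
This covers $\omega_1$, every strong limit cardinal and every cardinal of
countable cofinality. Thus in ZFC, $\omega_1$ isolated points suffice for the
heights $\omega_2^{\omega_2}$, $\omega_2^{\omega_2^{\omega_2}},\dots$ (ordinal
powers) and beyond. We do not claim that $\varepsilon_{\kappa^+\cdot2}$ is the
exact value of $h(\kappa)$. When $2^{<\kappa}=\kappa$ and $\cf\kappa>\omega$,
theorem \ref{tm:char} describes the exact value in terms of eventual domination
of functions.

The other two sections show that the bound cannot be raised to $\kappa^{++}$
and that the hypothesis cannot be dropped. In section \ref{sc:gch} we prove
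that $\kappa^\omega=\kappa$ implies $h(\kappa)<(2^\kappa)^+$, so GCH gives a
negative answer to problem \ref{p2}. In section \ref{sc:mitchell} we start from
GCH and an inaccessible cardinal above a regular $\kappa$. For
$\kappa\ge\omega_1$ we obtain a model with no LCS space of width $\kappa$ and
height $\kappa^+$ (theorem \ref{tm:width}). For $\kappa\ge\omega_2$ we obtain
one with $h(\kappa)=\kappa^+$ (theorem \ref{tm:bottom}). This answers problems
\ref{p1} and \ref{p3} negatively, and in both cases the inaccessible is
necessary (corollary \ref{co:equi}).

Our model for problem \ref{p1} has $2^\omega=\omega_2$, and the forcing
requires $\kappa$ to be regular. So we leave two questions open.

\begin{problem}
Does CH imply that some LCS space has width $\omega_1$ and height $\omega_2$?
\end{problem}
\begin{problem}
Is $h(\kappa)>\kappa^+$ for every singular cardinal $\kappa$?
\end{problem}

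\section{Spaces of height beyond $\kappa^+$ with $\kappa$ isolated points}
\label{sc:tall}

Our spaces come from families of sets, by the method of \cite{JSSS}.

\begin{definition}
Let $\A$ be a family of non-empty sets, and put
$U(A)=\{B\in\A:B\subseteq A\}$ for $A\in\A$. We write $X(\A)$ for $\A$ with the
topology generated by the sets $U(A)$ and their complements.
\end{definition}

\begin{lemma}[{\cite[lemma 2.2 and the remark before it]{JSSS}}]\label{lm:xa}
Suppose that $\A$ is well-founded under inclusion and that
$A\cap B\in\A\cup\{\emptyset\}$ for all $A,B\in\A$. Then $X(\A)$ is an LCS
space. The sets $U(A)\setminus\bigcup_{i<n}U(B_i)$, where $n<\omega$ and the
$B_i\in\A$ are proper subsets of $A$, form a neighbourhood base at $A$.
\end{lemma}

A well-founded tree of large rank easily gives a tall space, but one with many
isolated points. We shall reduce their number by making each node the limit of
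its truncations. Truncation is used for this purpose in \cite{JSSS} too. The
difference is that we truncate a single tree, in which a node may have more
than $\kappa$ successors, and that each node has a threshold below which it is
ignored. The symbol $\sqsubseteq$ means ``is an initial segment of''.

\begin{definition}
Let $\nu$ be a limit ordinal. A \emph{$\nu$-system} is a non-empty set $\T$ of
finite sequences $t=\seq{(x_i,\theta_i):i<n}$, closed under initial segments,
where each $x_i$ is a function with domain $\nu$ and each $\theta_i<\nu$. Put
$\theta(t)=\max_{i<n}\theta_i$, with $\theta(\emptyset)=0$. For $\xi\le\nu$ put
\[
t|\xi=\seq{(x_i\rest\xi,\theta_i):i<n},\qquad
\T_\xi=\{t|\xi:t\in\T,\ \theta(t)\le\xi\}.
\]
In particular $\T_\nu=\T$. We call $\T$ \emph{locally well-founded} if no
$\T_\xi$ with $\xi\le\nu$ contains an infinite strictly
$\sqsubseteq$-increasing sequence.
\end{definition}

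\begin{lemma}\label{lm:system}
Let $\nu\le\kappa$, and let $\T$ be a locally well-founded $\nu$-system with
$|\T_\xi|\le\kappa$ for all $\xi<\nu$. Let $r$ be an ordinal-valued function on
$\T$ such that, whenever $\beta<r(t)$, the node $t$ has infinitely many
immediate successors $t'$ with $r(t')\ge\beta$. Then $r(\emptyset)<h(\kappa)$.
\end{lemma}

\begin{proof}
Let $\A$ consist of the sets
\[
A(t,\zeta)=\{(\xi,u):\theta(t)\le\xi<\zeta,\ u\in\T_\xi,\ t|\xi\sqsubseteq u\},
\]
where $t\in\T$ and $\theta(t)<\zeta\le\nu$. Write $\zeta^-$ for the predecessor
of $\zeta$ if there is one, and for $\zeta$ otherwise. Then $A(t,\zeta)$ is
determined by $\zeta$ and $t|\zeta^-\in\T_{\zeta^-}$. Since
$(\xi,s|\xi)\in A(s,\eta)$ for all $\xi\in[\theta(s),\eta)$, the members of
$\A$ are non-empty, and
\begin{equation}\label{eq:incl}
A(s,\eta)\subseteq A(t,\zeta)\quad\text{implies}\quad
\eta\le\zeta\ \text{ and }\ t|\eta^-\sqsubseteq s|\eta^-.
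\end{equation}

Suppose that $A(t,\zeta)$ meets $A(s,\eta)$, where $t$ is not longer than $s$.
For any common element $(\xi,u)$ we have $t|\xi\sqsubseteq s|\xi$, so
$\theta(t)\le\theta(s)$. The ordinals $\xi\in[\theta(s),\min(\zeta,\eta))$ with
$t|\xi\sqsubseteq s|\xi$ form a non-empty interval $[\theta(s),\eta')$, and
$A(t,\zeta)\cap A(s,\eta)=A(s,\eta')\in\A$.

Suppose next that the sets $A(t_n,\zeta_n)$, $n<\omega$, are strictly
decreasing. By \eqref{eq:incl} we may assume that all $\zeta_n$ equal one
$\zeta$. Then the $t_n|\zeta^-$ are strictly increasing in $\T_{\zeta^-}$,
which is impossible. So lemma \ref{lm:xa} applies, and $X=X(\A)$ is an LCS
space.

The set $A_t=A(t,\nu)$ is the union of the strictly increasing chain of the
sets $A(t,\zeta)$, $\theta(t)<\zeta<\nu$. Given finitely many proper subsets of
$A_t$, some member of this chain is included in none of them. So $A_t$ is not
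isolated. Every isolated point therefore has the form $A(t,\zeta)$ with
$\zeta<\nu$, and there are at most $\kappa$ such sets.

Finally we show that $A_t\in X^{(r(t))}$, by induction on the well-founded tree
$\T$. As $t'$ ranges over the immediate successors of $t$, the $A_{t'}$ are
distinct proper subsets of $A_t$. If
$A_{t'}\subseteq A(s,\eta)\subsetneq A_t$, then \eqref{eq:incl} gives
$\eta=\nu$ and $t\sqsubseteq s\sqsubseteq t'$, so $s=t'$. Thus each
neighbourhood of $A_t$ contains all but finitely many of the $A_{t'}$. By the
induction hypothesis, $A_t$ is an accumulation point of $X^{(\beta)}$ for every
$\beta<r(t)$, as required. In particular $\htt(X)>r(\emptyset)$.
\end{proof}

To find locally well-founded systems we use a restricted form of the
Galvin--Hajnal rank \cite{GH}. By the \emph{length} of a well-founded relation
we mean the set of ranks of the elements of its underlying set. This set is an
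ordinal.

\begin{definition}
Let $\cf\kappa>\omega$. A \emph{weighted family on $\kappa$} is a pair
$(F,\varphi)$, where $F$ is a set of functions with domain $\kappa$, the set
$T_F=\{x\rest\xi:x\in F,\ \xi<\kappa\}$ has size at most $\kappa$, and
$\varphi$ maps $T_F$ into the ordinals. For $x,y\in F$ put
\[
y\prec x\quad\text{iff}\quad
\varphi(y\rest\xi)<\varphi(x\rest\xi)\text{ for all sufficiently large }\xi<\kappa.
\]
This relation is transitive, and it is well-founded because $\cf\kappa>\omega$.
We denote the rank of $x$ by $\|x\|$ and the length of $\prec$ by
$\|F,\varphi\|$.
\end{definition}

\begin{lemma}\label{lm:weighted}
If $(F,\varphi)$ is a weighted family on $\kappa$, then
$\|F,\varphi\|<h(\kappa)$.
\end{lemma}

\begin{proof}
Let $\T$ be the $\kappa$-system of all sequences $\seq{(x_i,\theta_i):i<n}$
from $F\times\kappa$ such that
\[
\varphi(x_i\rest\xi)<\varphi(x_{i-1}\rest\xi)
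\quad\text{whenever }0<i<n\text{ and }\theta_i\le\xi<\kappa.
\]
For $\xi<\kappa$ we have $|\T_\xi|\le\kappa$, and an infinite strictly
increasing sequence in $\T_\xi$ would give infinitely many decreasing values of
$\varphi$. One in $\T_\kappa$ would give an infinite $\prec$-decreasing
sequence. So $\T$ is locally well-founded.

Put $r(\emptyset)=\|F,\varphi\|$, and $r(t)=\|x_{n-1}\|$ if $t$ has length
$n>0$. If $\beta<r(t)$, there is $y\in F$ with $\|y\|\ge\beta$ such that
$t^\frown\seq{(y,\theta)}\in\T$ for all large $\theta<\kappa$. Now apply lemma
\ref{lm:system}.
\end{proof}

\begin{example}\label{ex:wo}
Assume $2^{<\kappa}=\kappa$ and $\cf\kappa>\omega$. For each reflexive
well-ordering $R$ of a subset of $\kappa$, define
$x_R(\xi)=R\cap((\xi+1)\times(\xi+1))$, and let $F$ be the set of these
functions. For a given $\xi$, the objects $x_R\rest\xi$ and
$R\cap(\xi\times\xi)$ determine each other, so $|T_F|\le\kappa$. Let
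$\varphi(x_R\rest\xi)$ be the order type of $R\cap(\xi\times\xi)$. If $S$ is a
proper initial segment of $R$, then $x_S\prec x_R$. Hence $\|x_R\|$ is at least
the order type of $R$, and $\|F,\varphi\|\ge\kappa^+$.
\end{example}

This example already gives the height $\kappa^+$. To go higher we use the
familiar multiset ordering (see \cite{DM}). In the next lemma, powers are
ordinal powers and $\oplus$ is the natural sum.

\begin{lemma}\label{lm:exp}
For each weighted family $(F,\varphi)$ on $\kappa$ there is a weighted family
$(F',\varphi')$ on $\kappa$ with $\|F',\varphi'\|\ge\omega^{\|F,\varphi\|}$.
\end{lemma}

\begin{proof}
Regard a finite sequence $\bar x=\seq{x_i:i<n}$ from $F$ as the function
$\xi\mapsto\seq{x_i(\xi):i<n}$, and let $F'$ be the set of these functions.
Clearly $|T_{F'}|\le\kappa$. Put $\varphi'(\emptyset)=0$ and
\[
\varphi'(\bar x\rest\xi)=\bigoplus_{i<n}\omega^{\varphi(x_i\rest\xi)}
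\quad(0<\xi<\kappa),\qquad
o(\bar x)=\bigoplus_{i<n}\omega^{\|x_i\|}.
\]
Every ordinal below $\omega^{\|F,\varphi\|}$ has the form $o(\bar x)$. So it
suffices to prove $\|\bar x\|\ge o(\bar x)$, which we do by induction on
$o(\bar x)$.

Let $\beta<o(\bar x)$. The Cantor normal form of $\beta$ arises from that of
$o(\bar x)$ by deleting some term $\omega^{\|x_i\|}$, possibly deleting other
terms, and inserting finitely many terms with exponents below $\|x_i\|$. As
$\prec$ is transitive, each of these exponents is the rank of some
$y\prec x_i$. The corresponding deletions and insertions in $\bar x$ give a
sequence $\bar y$ with $o(\bar y)=\beta$. A finite natural sum of ordinals
below $\omega^\gamma$ is below $\omega^\gamma$, so $\bar y\prec\bar x$. Thus
$\|\bar x\|>\|\bar y\|\ge\beta$.
\end{proof}

For upper bounds, here and in the later sections, we need to read the height of
a space from the traces of its compact open sets. A similar rank, based on
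independent sequences, is used in \cite{Ku}.

\begin{definition}
For a family of sets $\B$ put $\B\rest c=\{a\cap c:a\in\B\}$. Let $\Sp(\B)$ be
the set of non-empty finite subsets of $\B\setminus\{\emptyset\}$. For
$u,v\in\Sp(\B)$ write $v\lhd u$ if every member of $u$ includes two disjoint
members of $v$. We call $\B$ \emph{scattered} if $\lhd$ is well-founded, and
then $\rho(\B)$ denotes its length. For an LCS space $X$ and $c\subseteq X$ put
\[
\B(X,c)=\{K\cap c:K\subseteq X\text{ is compact and open}\}.
\]
\end{definition}

Note that a subfamily $\B'$ of a scattered family $\B$ is scattered, and
$\rho(\B')\le\rho(\B)$. Recall also that the compact open sets form a base of
any LCS space, and that $\I_\alpha(X)$ is dense in $X^{(\alpha)}$.

\begin{lemma}\label{lm:rho}
If $X$ is an LCS space and $c\subseteq X$, then $\B(X,c)$ is scattered. If $c$
is dense, then $\htt(X)\le\rho(\B(X,c))$.
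\end{lemma}

\begin{proof}
An infinite $\lhd$-decreasing sequence would give non-empty sets
$a_s=K_s\cap c$, for finite binary sequences $s$, such that $K_s$ is compact
open and $a_{s0},a_{s1}$ are disjoint subsets of $a_s$. The closure
$\overline{a_s}=K_s\cap\overline c$ is compact. The open set
$K_{s0}\cap K_{s1}$ misses $c$, so $\overline{a_{s0}}$ and $\overline{a_{s1}}$
are disjoint. Hence the compact space
$\bigcap_n\bigcup_{|s|=n}\overline{a_s}$ maps continuously onto the Cantor set.
This is impossible, since Hausdorff continuous images of compact scattered
spaces are scattered.

Now let $c$ be dense. If $\gamma<\beta$, a compact open set meeting
$X^{(\beta)}$ includes two disjoint compact open sets meeting $X^{(\gamma)}$.
By induction on $\beta$, if $u\in\Sp(\B(X,c))$ consists of traces of compact
open sets meeting $X^{(\beta)}$, then $u$ has rank at least $\beta$. Such a $u$
exists for every $\beta<\htt(X)$.
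\end{proof}

We can now describe the possible heights.

\begin{theorem}\label{tm:char}
Assume $2^{<\kappa}=\kappa$ and $\cf\kappa>\omega$. Then $\alpha<h(\kappa)$ iff
$\alpha\le\|F,\varphi\|$ for some weighted family $(F,\varphi)$ on $\kappa$.
Consequently $h(\kappa)>\kappa^+$, and $\alpha<h(\kappa)$ implies
$\omega^\alpha<h(\kappa)$.
\end{theorem}

\begin{proof}
One direction is lemma \ref{lm:weighted}. For the other, let $X$ be an LCS
space with $\I_0(X)=\kappa$, and put $\B=\B(X,\kappa)$. For each non-empty
finite sequence $\bar a=\seq{a_i:i<n}$ of non-empty members of $\B$, define
$x_{\bar a}(\xi)=\seq{a_i\cap(\xi+1):i<n}$. Let $F$ be the set of these
functions. Then $|T_F|\le2^{<\kappa}=\kappa$.

By lemma \ref{lm:rho}, each $\B\rest\xi=\B(X,\xi)$ is scattered. Let
$\varphi(x_{\bar a}\rest\xi)$ be the rank of $\{a_i\cap\xi:i<n\}$ in
$\Sp(\B\rest\xi)$ if all the sets $a_i\cap\xi$ are non-empty, and $0$
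otherwise. If the range of $\bar b$ is $\lhd$-below the range of $\bar a$, the
same holds for their traces on every sufficiently large $\xi$, so
$x_{\bar b}\prec x_{\bar a}$. Therefore $\|F,\varphi\|\ge\rho(\B)\ge\htt(X)$.

The last assertion follows from example \ref{ex:wo} and lemma \ref{lm:exp}.
\end{proof}

When $\nu=\omega$, the thresholds alone can secure local well-foundedness. This
extends \cite[theorem 2.20]{JSSS} from $\omega$ to all $\kappa$.

\begin{theorem}\label{tm:omega}
For every infinite cardinal $\kappa$ we have $h(\kappa)\ge(\kappa^\omega)^+$.
\end{theorem}

\begin{proof}
Given $\alpha<(\kappa^\omega)^+$, choose distinct functions
$x_\beta:\omega\to\kappa$ for $\beta<\alpha$. Let $\T$ be the $\omega$-system
of all sequences $t=\seq{(x_{\beta_i},\theta_i):i<n}$ with
$\alpha>\beta_0>\dots>\beta_{n-1}$ and $i<\theta_i<\omega$. For $m<\omega$ the
set $\T_m$ has at most $\kappa$ members, all of length at most $m$. As the
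$\beta_i$ decrease, $\T$ itself is well-founded too. Apply lemma
\ref{lm:system} with $r(\emptyset)=\alpha$ and $r(t)=\beta_{n-1}$ for $n>0$.
\end{proof}

\begin{theorem}\label{tm:main}
If $2^{<\kappa}=\kappa$ or $\kappa^\omega>\kappa$, then for every non-zero
$\alpha<\varepsilon_{\kappa^+\cdot2}$ there is an LCS space of height $\alpha$
with exactly $\kappa$ isolated points.
\end{theorem}

\begin{proof}
If $\kappa^\omega>\kappa$, theorem \ref{tm:omega} gives
$h(\kappa)\ge\kappa^{++}>\varepsilon_{\kappa^+\cdot2}$. Otherwise
$\cf\kappa>\omega$ and theorem \ref{tm:char} applies. Thus $h(\kappa)$ exceeds
$\kappa^+=\varepsilon_{\kappa^+}$ and is closed under
$\alpha\mapsto\omega^\alpha$. Since $\cf h(\kappa)>\kappa$, induction on
$\beta<\kappa^+$ gives $\varepsilon_{\kappa^++\beta}<h(\kappa)$. These ordinals
are cofinal in $\varepsilon_{\kappa^+\cdot2}$.
\end{proof}

\begin{corollary}\label{co:zfc}
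In ZFC, every non-zero $\alpha<\varepsilon_{\omega_2\cdot2}$ is the height of
an LCS space with $\omega_1$ isolated points.
\end{corollary}

\begin{proof}
For $\kappa=\omega_1$, the first hypothesis of theorem \ref{tm:main} is CH and
the second is its negation.
\end{proof}

\section{A bound below $\omega_3$ for spaces with $\omega_1$ isolated points}
\label{sc:gch}

Whether a family is scattered depends only on its traces on countable sets. We
use this to place all the families $\B(X,\kappa)$ inside a small number of
scattered families.

\begin{definition}
For $\B\subseteq\Pow(\kappa)$ put
\begin{align*}
\Tr(\B)&=\{(c,a\cap c):c\in[\kappa]^{\le\omega},\ a\in\B\},\\
\B^\sigma&=\{a\subseteq\kappa:(c,a\cap c)\in\Tr(\B)
\text{ for all }c\in[\kappa]^{\le\omega}\}.
\end{align*}
Thus $\B\subseteq\B^\sigma$, and $\B^\sigma$ depends only on $\Tr(\B)$.
\end{definition}

\begin{lemma}\label{lm:sigma}
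If $X$ is an LCS space with $\I_0(X)=\kappa$ and $\B=\B(X,\kappa)$, then
$\B^\sigma$ is scattered.
\end{lemma}

\begin{proof}
Suppose that $u_{n+1}\lhd u_n$ in $\Sp(\B^\sigma)$ for all $n<\omega$. Choose a
countable $c\subseteq\kappa$ that meets every member of every $u_n$. The
$u_n\rest c$ are then $\lhd$-decreasing in $\Sp(\B^\sigma\rest c)$. But
$\B^\sigma\rest c=\B(X,c)$ is scattered by lemma \ref{lm:rho}.
\end{proof}

\begin{theorem}\label{tm:bound}
If $\kappa^\omega=\kappa$, then $h(\kappa)<(2^\kappa)^+$.
\end{theorem}

\begin{proof}
For $X$ and $\B$ as in lemma \ref{lm:sigma} we have
\[
\htt(X)\le\rho(\B)\le\rho(\B^\sigma)<(2^\kappa)^+,
\]
the last inequality because $|\Sp(\B^\sigma)|\le2^\kappa$. Since
$\kappa^\omega=\kappa$, there are at most $2^\kappa$ possibilities for
$\Tr(\B)$, hence for $\rho(\B^\sigma)$. These ordinals have a common bound
below the regular cardinal $(2^\kappa)^+$.
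\end{proof}

Together with theorems \ref{tm:omega} and \ref{tm:main}, this gives the answer
to problem \ref{p2}.

\begin{corollary}
Assume GCH. If $\cf\kappa=\omega$, then $h(\kappa)=\kappa^{++}$. If
$\cf\kappa>\omega$, then
$\varepsilon_{\kappa^+\cdot2}\le h(\kappa)<\kappa^{++}$. In particular, the
heights of the LCS spaces with $\omega_1$ isolated points are bounded below
$\omega_3$.\qed
\end{corollary}

\section{Models with no space of height $\kappa^+$ and width $\kappa$}
\label{sc:mitchell}

Until the final corollary, the ground model $V$ satisfies GCH, $\mu<\kappa$ are
infinite regular cardinals, and $\lambda>\kappa$ is inaccessible. The cases
needed for problems \ref{p1} and \ref{p3} are
$(\mu,\kappa)=(\omega,\omega_1)$ and $(\mu,\kappa)=(\omega_1,\omega_2)$.

We use Mitchell's forcing \cite{Mi}, presented as in \cite{Ab}. It was first
applied to scattered spaces, as far as we know, in \cite{BS}. We shall show
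that the traces of the compact open sets of an LCS space are all added by an
initial segment of the forcing together with its Cohen part. After that we can
use the symmetry of Cohen forcing, in the spirit of \cite{Ju,JSSS2,Ku}.

\begin{definition}
For $S\subseteq\lambda$, let $\CC(S)$ be the poset, computed in $V$, of partial
functions from $S$ to $2$ of size less than $\mu$. Let $\QQ$ be the set of
functions $q$ with $\dom q\in[\lambda]^{<\kappa}$ such that each $q(\alpha)$ is
a $\CC(\alpha)$-name for a binary sequence of length less than $\kappa$. Names
that are forced to be equal are identified. We order $\QQ$ by
\[
q'\le q\quad\text{iff}\quad\dom q'\supseteq\dom q\text{ and }
\Vdash q'(\alpha)\supseteq q(\alpha)\text{ for all }\alpha\in\dom q.
\]
The poset $\MM$ has underlying set $\CC(\lambda)\times\QQ$. In it
$(p',q')\le(p,q)$ iff $p'\supseteq p$, $\dom q'\supseteq\dom q$, and
$p'\rest\alpha\Vdash q'(\alpha)\supseteq q(\alpha)$ for all $\alpha\in\dom q$.
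For $\delta<\lambda$ put
\[
\PP_\delta=\{(p,q)\in\MM:\dom q\subseteq\delta\},\qquad
\MM_\delta=\{(p,q)\in\PP_\delta:\dom p\subseteq\delta\}.
\]
Given a generic $G\subseteq\MM$, let $A:\lambda\to2$ be the union of the first
coordinates of its members, and put $W_\delta=V[G\cap\MM_\delta]$ and
$N_\delta=V[G\cap\PP_\delta]$.
\end{definition}

We recall the standard properties of this forcing, with the reasons for them.

\begin{enumerate}[(M1)]
\item $\CC(\lambda)$ is $\mu$-closed and $\mu^+$-cc. In $\QQ$, decreasing
sequences of length less than $\kappa$ have lower bounds.

\item If $(p',q')\le(p,q)$, there is $q''\le q$ in $\QQ$ such that $(p',q'')$
and $(p',q')$ extend each other. Indeed, let $q''(\alpha)$ be $q'(\alpha)$ if
$p'\rest\alpha$ is in the generic filter, and $q(\alpha)$ otherwise, reading
$q(\alpha)$ as the empty sequence when $\alpha\notin\dom q$.

\item By (M2), $\MM$ is a projection of the product of $\CC(\lambda)$ and
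$\QQ$. So by Easton's lemma, every sequence of ordinals of length less than
$\kappa$ in $V[G]$ lies in $V[A]$. Hence cardinals up to and including $\kappa$
are preserved, $\kappa$ stays regular, and no sequences of ordinals of length
less than $\mu$ are added.

\item $\MM$ is $\lambda$-cc by the $\Delta$-system lemma. For $\alpha\ge\kappa$,
coordinate $\alpha$ collapses $(2^\mu)^{V[A\rest\alpha]}\ge|\alpha|$ to
$\kappa$. Thus $\lambda=\kappa^+$ in $V[G]$, and every subset of $\kappa$ in
$V[G]$ lies in some $W_\delta$.

\item $\MM_\delta$ and $\PP_\delta$ are complete suborders of $\MM$, the
projections being the restriction maps. Moreover $|\MM_\delta|<\lambda$ and
$\PP_\delta\cong\MM_\delta\times\CC(\lambda\setminus\delta)$. So
$A\rest[\delta,\lambda)$ is generic over $W_\delta$, and
$N_\delta=W_\delta[A\rest[\delta,\lambda)]$.
\end{enumerate}

We say that a set $a$ \emph{splits} a set $c$ of size $\mu$ if
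$|c\cap a|=|c\setminus a|=\mu$. For $\mu=\omega$ the next lemma is essentially
the sequential compactness of compact scattered spaces. It holds in ZFC.

\begin{lemma}\label{lm:unsplit}
If $X$ is an LCS space and $c\in[X]^\mu$, then some $c'\in[c]^\mu$ is split by
no compact open set.
\end{lemma}

\begin{proof}
Let $Z$ be the set of points all of whose neighbourhoods contain $\mu$ points
of $c$. A compact set that misses $Z$ contains fewer than $\mu$ points of $c$.
So if $Z=\emptyset$, we may take $c'=c$. Otherwise choose a compact open $K$
with $|K\cap Z|=1$ and put $c'=c\cap K$. For each compact open $L$, one of the
compact sets $K\cap L$ and $K\setminus L$ misses $Z$.
\end{proof}

In contrast, a set that really depends on the later collapses splits many sets.
The reason is that a condition can let a single Cohen bit choose between two of
its extensions.

\begin{lemma}\label{lm:split}
Let $\gamma<\lambda$ and $\delta=\gamma+\mu^+$. Suppose that $a\subseteq\kappa$
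and $a\in V[G]\setminus N_\delta$. Then there is
$c\in[\kappa]^\mu\cap V[A\rest\gamma]$ such that $a$ splits every member of
$[c]^\mu\cap V[A\rest\gamma]$.
\end{lemma}

\begin{proof}
Let $(p,q)$ force that $\dot a$ is a subset of $\kappa$ outside $N_\delta$. We
shall find an extension of $(p,q)$ that forces the conclusion for $\dot a$.

\smallskip
\noindent\emph{Claim.} For every $q'\le q$ in $\QQ$ there are $x<\kappa$,
$p'\supseteq p$ and $q^0,q^1\le q'$ in $\QQ$ such that
\[
q^0\rest\delta=q^1\rest\delta,\qquad (p',q^0)\Vdash x\notin\dot a,\qquad
(p',q^1)\Vdash x\in\dot a.
\]

To see this, consider a generic $H$ containing $(p,q')$. Let $b$ be the set of
$x<\kappa$ for which some $(\bar p,\bar q)\le(p,q')$ forces $x\in\dot a$ and
satisfies $(\bar p,\bar q\rest\delta)\in H$. Then $\dot a^H\subseteq b$ and
$b\in V[H\cap\PP_\delta]$. So there is $x\in b\setminus\dot a^H$. Fix a witness
$(\bar p,\bar q)$ for $x\in b$. Choose $(p',s^0)\in H$ that extends both
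$(p,q')$ and $(\bar p,\bar q\rest\delta)$ and forces $x\notin\dot a$. Put
\[
s^1=s^0\rest\delta\ \cup\ \bar q\rest[\delta,\lambda).
\]
Then $(p',s^1)\le(\bar p,\bar q)$, so $(p',s^1)$ forces $x\in\dot a$. Apply
(M2) to $(p',s^i)\le(p,q')$ to obtain $q^i$. The operation in (M2) works
coordinate by coordinate, so $q^0\rest\delta=q^1\rest\delta$. This proves the
claim.

\smallskip
Working in $V$, we build a decreasing sequence $\seq{q_\eta:\eta<\mu^+}$ in
$\QQ$. We start with $q_0=q$ and take lower bounds at limit stages, which is
possible as $\mu^+\le\kappa$. Given $q_\eta$, let
$x_\eta,p_\eta,q^0_\eta,q^1_\eta$ be given by the claim for $q'=q_\eta$. Adding
names for the empty sequence, we may assume $\dom q^0_\eta=\dom q^1_\eta$.
Choose $e_\eta\in[\gamma,\delta)\setminus\dom p_\eta$ different from all the
earlier $e_{\eta'}$. Let $q_{\eta+1}$ have the same domain as $q^0_\eta$ and
$q^1_\eta$, and agree with both below $\delta$. For $\alpha\ge\delta$ in this
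domain, let $q_{\eta+1}(\alpha)$ be the name that equals $q^i_\eta(\alpha)$
when $A(e_\eta)=i$. This is a $\CC(\alpha)$-name because
$e_\eta<\delta\le\alpha$. Then $q_{\eta+1}\le q_\eta$, and
\begin{equation}\label{eq:bit}
(p_\eta\cup\{(e_\eta,i)\},q_{\eta+1})\le(p_\eta,q^i_\eta)\qquad(i<2).
\end{equation}

As $\mu^{<\mu}=\mu$, the $\Delta$-system lemma gives $E\in[\mu^+]^\mu$ with the
following properties. The sets $d_\eta=\dom p_\eta\cup\{e_\eta\}$, $\eta\in E$,
form a $\Delta$-system with root $d$. For $\eta\in E$ we have $e_\eta\notin d$,
and $p_\eta\rest d$ is one and the same condition $p^*\supseteq p$. Let
$q^*=q_{\sup E+1}$. Then $(p^*,q^*)\le(p,q)$. For distinct $\eta,\eta'\in E$,
the condition
\[
(p_\eta\cup p_{\eta'}\cup\{(e_\eta,0),(e_{\eta'},1)\},q^*)
\]
forces $x_\eta\notin\dot a$ and $x_{\eta'}\in\dot a$, by \eqref{eq:bit}. So the
$x_\eta$, $\eta\in E$, are distinct.

Now suppose $(p^*,q^*)\in G$, and put
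\[
E'=\{\eta\in E:p_\eta\rest\gamma\subseteq A\},\qquad c=\{x_\eta:\eta\in E'\}.
\]
Both sets lie in $V[A\rest\gamma]$. The domain of a Cohen condition meets fewer
than $\mu$ of the disjoint sets $d_\eta\setminus d$. So a density argument
below $p^*\rest\gamma$ gives $|E'|=\mu$.

Let $c'\in[c]^\mu\cap V[A\rest\gamma]$ and $i<2$. The function
$A\rest[\gamma,\lambda)$ is generic over $V[A\rest\gamma]$. The same density
argument, now below $p^*\rest[\gamma,\lambda)$, gives $\mu$ many $\eta\in E'$
such that $x_\eta\in c'$ and
\[
p_\eta\rest[\gamma,\lambda)\cup\{(e_\eta,i)\}\subseteq A.
\]
For each such $\eta$ we have $(p_\eta\cup\{(e_\eta,i)\},q^*)\in G$. By
\eqref{eq:bit}, $x_\eta\in\dot a^G$ iff $i=1$. Hence $\dot a^G$ splits $c'$.
\end{proof}

\begin{lemma}\label{lm:capture}
In $V[G]$, let $X$ be an LCS space with $\I_0(X)=\kappa$. Then
$\B(X,\kappa)\subseteq N_\delta$ for all sufficiently large $\delta<\lambda$.
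\end{lemma}

\begin{proof}
Work in $V[G]$. For each $c\in[\kappa]^\mu$ fix $c'\in[c]^\mu$ as in lemma
\ref{lm:unsplit}. By (M3) and the $\mu^+$-cc, each $c'$ lies in
$V[A\rest\beta]$ for some $\beta<\lambda$. Each $V[A\rest\alpha]$ with
$\alpha<\lambda$ contains fewer than $\lambda$ subsets of $\kappa$. So there is
$f:\lambda\to\lambda$ such that $c\in V[A\rest\alpha]$ implies
$c'\in V[A\rest f(\alpha)]$.

Take $\gamma<\lambda$ of cofinality $\kappa$ and closed under $f$. By the
$\mu^+$-cc, every $c\in[\kappa]^\mu\cap V[A\rest\gamma]$ lies in
$V[A\rest\alpha]$ for some $\alpha<\gamma$, so $c'\in V[A\rest\gamma]$. Thus
the conclusion of lemma \ref{lm:split} fails for every $a\in\B(X,\kappa)$.
Hence $\B(X,\kappa)\subseteq N_\delta$ for all $\delta\ge\gamma+\mu^+$.
\end{proof}

The next lemma is a $\Delta$-system property of $N_\delta$. Its proof uses the
following standard fact.
\begin{itemize}
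\item[$(*)$] Let $M_0\subseteq M_1$ be transitive models of ZFC, and let $H$ be
generic over $M_1$ for a poset in $M_0$. Then every set of ordinals in
$M_0[H]\cap M_1$ lies in $M_0$.
\end{itemize}
Indeed, take a name in $M_0$ for the set. Some condition forces over $M_1$ that
this name equals a check name. That condition decides membership for every
ordinal, and its decisions can be computed in $M_0$.

\begin{lemma}\label{lm:delta}
In $V[G]$, let $\delta<\lambda$ and let $\seq{a_\alpha:\alpha<\lambda}$ be a
sequence of subsets of $\kappa$, each belonging to $N_\delta$. Suppose that
$|\{a_\alpha\cap a_\beta:\beta<\lambda\}|\le\kappa$ for each $\alpha$. Then
there is $J\in[\lambda]^\lambda$ with
\[
|\{a_\alpha\cap a_\beta:\alpha,\beta\in J,\ \alpha<\beta\}|\le\kappa.
\]
\end{lemma}

\begin{proof}
Work in $V$, and let $r\in\MM$ force the hypotheses for $\delta$ and
$\seq{\dot a_\alpha:\alpha<\lambda}$. It suffices to show that $r$ does not
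force the conclusion to fail.

Put $\chi=|\MM_\delta|+\kappa<\lambda$. The poset $\PP_\delta$ is $\chi^+$-cc.
So for each $\alpha$ we can choose $r_\alpha=(p_\alpha,q_\alpha)\le r$, a set
$S_\alpha\subseteq\lambda\setminus\delta$ of size at most $\chi$, and a nice
$\MM_\delta\times\CC(S_\alpha)$-name $\tau_\alpha$ for a subset of $\kappa$,
such that
\[
r_\alpha\Vdash\dot a_\alpha=\tau_\alpha\qquad\text{and}\qquad
\dom p_\alpha\cup\dom q_\alpha\subseteq\delta\cup S_\alpha.
\]
By (M4) there is $g(\alpha)<\lambda$ such that
$\delta\cup S_\alpha\subseteq g(\alpha)$ and $r$ forces
$\dot a_\alpha\cap\dot a_\beta\in W_{g(\alpha)}$ for all $\beta$.

Since $\lambda$ is inaccessible, the $\Delta$-system lemma and a count of
isomorphism types give $J_0\in[\lambda]^\lambda$ and a set $R$ such that for
all $\alpha<\beta$ in $J_0$:
\begin{enumerate}[(i)]
\item $S_\alpha\cap S_\beta=R$, and $S_\beta\setminus R$ is disjoint from
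$g(\alpha)$;
\item $q_\alpha\rest(\delta\cup R)=q_\beta\rest(\delta\cup R)$;
\item some bijection from $\delta\cup S_\alpha$ onto $\delta\cup S_\beta$,
which is the identity on $\delta\cup R$, carries $p_\alpha$ to $p_\beta$ and
$\tau_\alpha$ to $\tau_\beta$.
\end{enumerate}

Fix $\alpha<\beta$ in $J_0$. Then
$r_{\alpha\beta}=(p_\alpha\cup p_\beta,q_\alpha\cup q_\beta)$ extends
$r_\alpha$ and $r_\beta$. It forces that $\tau_\alpha\cap\tau_\beta$ lies both
in $W_{g(\alpha)}$ and in
$W_\delta[A\rest S_\alpha][A\rest(S_\beta\setminus R)]$. The model
$W_{g(\alpha)}$ includes $W_\delta[A\rest S_\alpha]$, and
$A\rest(S_\beta\setminus R)$ is generic over $W_{g(\alpha)}$ by (i) and (M5).
So by $(*)$, the condition $r_{\alpha\beta}$ forces
\begin{equation}\label{eq:left}
\tau_\alpha\cap\tau_\beta\in W_\delta[A\rest S_\alpha].
\end{equation}

Statement \eqref{eq:left} depends only on $G\cap\PP_\delta$. Hence it is forced
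in $\PP_\delta$ by the projection
$s_{\alpha\beta}=(p_\alpha\cup p_\beta,q_\alpha\rest\delta)$ of
$r_{\alpha\beta}$. Consider the automorphism of
$\PP_\delta\cong\MM_\delta\times\CC(\lambda\setminus\delta)$ that exchanges
$S_\alpha\setminus R$ and $S_\beta\setminus R$ along the bijection in (iii). It
fixes $s_{\alpha\beta}$ and exchanges $\tau_\alpha$ with $\tau_\beta$. So
$s_{\alpha\beta}$ also forces
$\tau_\alpha\cap\tau_\beta\in W_\delta[A\rest S_\beta]$. Applying $(*)$ with
$M_0=W_\delta[A\rest R]$, $M_1=W_\delta[A\rest S_\alpha]$ and the generic
$A\rest(S_\beta\setminus R)$, we get
\[
s_{\alpha\beta}\Vdash\tau_\alpha\cap\tau_\beta\in W_\delta[A\rest R].
\]

By the $\lambda$-cc, some condition forces that
$J=\{\alpha\in J_0:r_\alpha\in G\}$ has size $\lambda$. Let $G$ contain such a
condition. Then $r\in G$, and $s_{\alpha\beta}\in G$ for all $\alpha<\beta$ in
$J$. So all the corresponding sets $a_\alpha\cap a_\beta$ lie in
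$W_\delta[A\rest R]$. This model is an extension of $V$ by a poset of size less
than $\lambda$. Therefore it contains fewer than $\lambda$ subsets of $\kappa$,
and $J$ is as required.
\end{proof}

We are ready for the two non-existence theorems.

\begin{theorem}\label{tm:width}
In $V[G]$ there is no LCS space of height $\kappa^+$ and width at most
$\kappa$.
\end{theorem}

\begin{proof}
Suppose that $X$ is such a space, and recall that $\kappa^+=\lambda$. Adding
isolated points, we may assume $\I_0(X)=\kappa$. Each compact open set is the
closure of its trace on $\kappa$, so it is determined by that trace. For
$\alpha<\lambda$ choose a compact open set $K_\alpha$ that meets
$\I_\alpha(X)$, and put $a_\alpha=K_\alpha\cap\kappa$.

Every compact subset of $X$ is included in $\I_{<\gamma}(X)$ for some
$\gamma<\lambda$. So it has size at most $\kappa$, hence weight at most
$\kappa$, hence at most $\kappa$ clopen subsets. It follows that
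$|\{a_\alpha\cap a_\beta:\beta<\lambda\}|\le\kappa$ for each $\alpha$.

By lemmas \ref{lm:capture} and \ref{lm:delta} there is $J\in[\lambda]^\lambda$
such that at most $\kappa$ different sets $K_\alpha\cap K_\beta$ occur for
$\alpha<\beta$ in $J$. These sets are compact, so all of them are included in
one $\I_{<\gamma}(X)$ with $\gamma<\lambda$. Then the sets
$K_\alpha\cap\I_\gamma(X)$, $\alpha\in J\setminus\gamma$, are pairwise
disjoint. They are non-empty because $\I_\gamma(X)$ is dense in $X^{(\gamma)}$.
This contradicts $|\I_\gamma(X)|\le\kappa$.
\end{proof}

If $\mu$ is uncountable, no new countable sets of ordinals appear, and a
restriction on the bottom level alone is enough. The counting of ranks by
automorphisms at the end of the proof follows \cite{JSSS2} and \cite{Ku}.

\begin{theorem}\label{tm:bottom}
If $\mu>\omega$, then in $V[G]$ every LCS space with at most $\kappa$ isolated
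points has height less than $\kappa^+$. That is, $h(\kappa)=\kappa^+$.
\end{theorem}

\begin{proof}
We may assume that our space $X$ has $\I_0(X)=\kappa$. Put $\B=\B(X,\kappa)$.
By (M3), the set $[\kappa]^{\le\omega}$ is the same in $V$ and $V[G]$, and it
has size $\kappa$ in $V$. So by (M4) and lemma \ref{lm:capture} there is
$\delta<\lambda$ such that
\[
\Tr(\B)\in W_\delta\qquad\text{and}\qquad\B\subseteq N_\delta.
\]
The family $\B'=\B^\sigma\cap N_\delta$ belongs to $N_\delta$, where it is
defined from $\kappa$ and $\Tr(\B)$ by the formula defining $\B^\sigma$. By
lemma \ref{lm:sigma} it is scattered. Well-foundedness and ranks are absolute
between $N_\delta$ and $V[G]$. Since $\htt(X)\le\rho(\B)\le\rho(\B')$, it
remains to show that $\rho(\B')<\lambda$.

Work in $W_\delta$, of which $N_\delta$ is an extension by
$\CC=\CC(\lambda\setminus\delta)$. By (M3), $\CC$ is still the poset of all
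partial functions of size less than $\mu$, and it is still $\mu^+$-cc. Let
$\dot\B'$ name the family defined in the extension from $\Tr(\B)$ as above.
Consider the pairs $(p,\bar\tau)$ with the following property: $p\in\CC$,
$\bar\tau$ is a finite sequence of nice names for subsets of $\kappa$, and for
some ordinal $\beta$,
\[
p\Vdash\text{``$\dot\B'$ is scattered and $\bar\tau$ enumerates a member of
$\Sp(\dot\B')$ of rank $\beta$''}.
\]
The pair determines $\beta$. As $\dot\B'$ is defined from parameters in
$W_\delta$, applying a permutation of $\lambda\setminus\delta$ to the pair does
not change $\beta$. Each pair involves at most $\kappa$ coordinates, so some
permutation moves it into a fixed set of $\kappa$ coordinates. Hence at most
$(2^\kappa)^{W_\delta}<\lambda$ ordinals $\beta$ arise in this way. Every
ordinal below $\rho(\B')$ is one of them, so $\rho(\B')<\lambda$.
\end{proof}

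Thus, granted an inaccessible cardinal above it, every regular
$\kappa\ge\omega_2$ can be made to satisfy $h(\kappa)=\kappa^+$. For $\omega$
and $\omega_1$ this is impossible, by theorem \ref{tm:main}.

\begin{corollary}\label{co:equi}
The following statements are equiconsistent over ZFC.
\begin{enumerate}[\rm(a)]
\item There is an inaccessible cardinal.
\item No LCS space has height $\omega_2$ and width $\omega_1$.
\item No LCS space of height $\omega_3$ has at most $\omega_2$ isolated points.
\end{enumerate}
\end{corollary}

\begin{proof}
Given (a), pass to $L$ to obtain GCH. Theorem \ref{tm:width} with
$(\mu,\kappa)=(\omega,\omega_1)$ gives a model of (b). Theorem \ref{tm:bottom}
with $(\mu,\kappa)=(\omega_1,\omega_2)$ gives a model of (c).

That (b) needs an inaccessible follows from known results. If $\omega_2$ is not
inaccessible in $L$, then there is a simplified $(\omega_1,1)$-morass (see
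\cite{De,Ve}). By \cite{KM}, such a morass yields an LCS space of height
$\omega_2$ and width $\omega_1$.

Finally, put $\kappa=\omega_2$ and suppose that $\kappa^+$ is not inaccessible
in $L$. Then it is a successor cardinal in $L$, so there is $Z\subseteq\kappa$
such that $L[Z]$ computes $\kappa^+$ correctly. As $\kappa$ is regular, $L[Z]$
satisfies $2^{<\kappa}=\kappa$. Example \ref{ex:wo}, carried out in $L[Z]$,
gives a weighted family on $\kappa$ with $\|F,\varphi\|\ge\kappa^+$. In $V$ it
is still a weighted family, with the same relation $\prec$. By lemma
\ref{lm:weighted} we have $h(\kappa)>\kappa^+$, so (c) fails.
\end{proof}

\end{document}
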